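\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal endpoint Fefferman--Stein inequalities]{Optimal endpoint
Fefferman--Stein inequalities for Rubio de Francia square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Young functions $A$ for which the Rubio de Francia square
functions map $L^2(M_Aw)$ into $L^{2,\infty}(w)$ for every weight $w$. For
rough frequency cutoffs the condition is $\int_1^\infty dt/A(t)<\infty$. For
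smooth cutoffs it is $A(t)\gtrsim t\log\log\log t$. The first result follows
from an endpoint estimate for every operator with a sparse bound involving
$L^r$ averages, $r>1$. This answers questions left open by
Fl\'orez-Amatriain. The upper bounds build on the double splitting and
absorption argument that Caldarelli and Rivera-R\'ios used for mixed weak type
inequalities.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In \cite{RdF}, Rubio de Francia extended one half of the Littlewood--Paley
inequality to an arbitrary family $\Omega$ of pairwise disjoint bounded
intervals of $\R$. With the notation
\[
T^\Omega f=\Big(\sum_{\omega\in\Omega}|S_\omega f|^2\Big)^{1/2},
\qquad \widehat{S_\omega f}=\chi_\omega\widehat f,
\]
the weighted form of his theorem reads as follows.

\begin{thmA}
If $2<p<\infty$ and $w\in A_{p/2}$, then $T^\Omega$ is bounded on $L^p(w)$.
\end{thmA}

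He conjectured the same for $p=2$ and $w\in A_1$. That conjecture has recently
been disproved by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{K2}.
What remains true at the endpoint is the weak type inequality, which is due to
Kr\'ol \cite{K1}. It was quantified by means of sparse domination in
\cite{GRS,DFPR}, and its sharp form was found by Gon\c{c}alves and Lorist
\cite[Corollary C]{GL}.

\begin{thmA}\label{thm:GL}
If $w\in A_\infty$, then
$\|T^\Omega f\|_{L^{2,\infty}(w)}\lesssim[w]_{A_\infty}^{1/2}\|f\|_{L^2(Mw)}$.
\end{thmA}

For arbitrary weights, $M$ has to be replaced by an Orlicz maximal operator
$M_A$ (see Section \ref{sec:orlicz}), and the problem is to decide which Young
functions $A$ are admissible. Problems of this kind originate in the work of
Fefferman and Stein \cite{FS}. For singular integrals they were studied in
\cite{P,RT,DLR,CLO}, among other papers, and P\'erez \cite{P} showed that the
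$L^p$ theory is governed by the quantity
\[
\cJ_p(A)=\int_1^\infty\Big(\frac{t}{A(t)}\Big)^{p'-1}\frac{dt}{t}.
\]

The same problem arises for the smooth square function of \cite{DFPR}. Fix an
integer $D\ge3$. Let $\Phi_\omega$ be the set of functions
$\phi\in C_c^\infty(\R)$ supported in $\omega$ such that
$|\omega|^i\|\phi^{(i)}\|_\infty\le1$ for $0\le i\le D$, and put
\[
G^\Omega f=\Big(\sum_{\omega\in\Omega}\,\sup_{\phi\in\Phi_\omega}
|\check\phi*f|^2\Big)^{1/2}.
\]
The two endpoint inequalities in question are
\begin{align}
\|T^\Omega f\|_{L^{2,\infty}(w)}&\le C\|f\|_{L^2(M_Aw)},\label{eq:T}\\
\|G^\Omega f\|_{L^{2,\infty}(w)}&\le C\|f\|_{L^2(M_Aw)}.\label{eq:G}
\end{align}
Throughout the paper, such an inequality is said to hold if it does so with one
constant for all families $\Omega$, all locally integrable $w\ge0$ and all
bounded $f$ with compact support. The best results so far are due to
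Fl\'orez-Amatriain \cite{F}.

\begin{thmA}\label{thm:F}
Let $A$ be a doubling Young function.
\begin{enumerate}
\item If $\cJ_s(A)<\infty$ for some $s>2$, then \eqref{eq:T} holds. If
\eqref{eq:T} holds, then $\cJ_2(A)<\infty$.
\item If the complementary function $\bar A$ satisfies
$\sum_{k\ge1}1/\bar A^{-1}(2^{2^k})<\infty$, then \eqref{eq:G} holds. This
covers $A(t)\simeq t(\log\log t)^{1+\varepsilon}$ for every $\varepsilon>0$.
\item Let $2<p<\infty$. Then $T^\Omega$ maps $L^p(M_Aw)$ into $L^p(w)$ if
$\cJ_p(A)<\infty$, and so does $G^\Omega$ if $\cJ_{p/2}(A)<\infty$.
\end{enumerate}
\end{thmA}

Three questions are left open in \cite[Sections 1.3.2--1.3.4]{F}: whether
$\cJ_2(A)<\infty$ suffices for \eqref{eq:T}, whether the condition for
\eqref{eq:G} is sharp, and whether $\cJ_{p/2}(A)<\infty$ is necessary for
$G^\Omega$. We answer all three. The first answer is a case of a general
theorem, which says that P\'erez's condition still gives a weak type inequality
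at the endpoint of a sparse bound.

\begin{thm}\label{thm:1}
Let $A$ be a Young function with $A(1)=1$.
\begin{enumerate}
\item Let $1<r<\infty$ and $0<\eta<1$. Suppose that for all bounded compactly
supported $f,g$ on $\R^d$ there is an $\eta$-sparse family $\cS$ such that
\begin{equation}\label{eq:sparse}
\int|Tf||g|\le c_T\sum_{Q\in\cS}\av{f}_{r,Q}\int_Q|g|.
\end{equation}
Then, for every weight $w$ and every such $f$,
\[
\|Tf\|_{L^{r,\infty}(w)}\le c_{d,r,\eta}\,c_T\,
(1+\cJ_r(A))^{1/r'}\|f\|_{L^r(M_Aw)}.
\]
\item Inequality \eqref{eq:T} holds if and only if
$\cJ_2(A)=\int_1^\infty dt/A(t)$ is finite. Its best constant is comparable to
$(1+\cJ_2(A))^{1/2}$, with absolute constants.
\end{enumerate}
\end{thm}

For instance, $A(t)\simeq t\log t\,(\log\log t)^{1+\varepsilon}$ is admissible
in \eqref{eq:T}, although $\cJ_s(A)=\infty$ for all $s>2$. Theorem
\ref{thm:GL} is also a special case. Indeed, $A(t)=t^{1+\varepsilon}$ has
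$\cJ_2(A)=1/\varepsilon$, and $M_Aw\le2Mw$ for
$\varepsilon=c/[w]_{A_\infty}$ by the reverse H\"older inequality of \cite{HP}.

The smooth operator turns out to have a triple logarithmic threshold.

\begin{thm}\label{thm:2}
Let $A$ be a Young function.
\begin{enumerate}
\item Inequality \eqref{eq:G} holds if and only if
\begin{equation}\label{eq:lll}
\liminf_{t\to\infty}\frac{A(t)}{t\log\log\log t}>0.
\end{equation}
\item If $2<p<\infty$ and
$\|G^\Omega f\|_{L^{p,\infty}(w)}\le C\|f\|_{L^p(M_Aw)}$ holds, then
$\cJ_{p/2}(A)<\infty$.
\end{enumerate}
\end{thm}

In particular \eqref{eq:G} fails with $Mw$ on the right, whereas the classical
smooth square function even maps $L^2(Mw)$ into $L^2(w)$ \cite{CWW}. The
sufficiency of \eqref{eq:lll} cannot be deduced from uniform estimates for the
sparse operators that dominate $G^\Omega$ in \cite{DFPR}, since those estimates
fail as soon as $A(t)=o(t\log\log t)$ \cite[Proposition 5.6]{F}.

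Both upper bounds follow the scheme by which Caldarelli and Rivera-R\'ios
\cite{CR} proved mixed weak type inequalities, and which has its roots in
\cite{DLR,LPRR}. The operator is tested against its own level set, the cubes
are sorted by two averages, and each class is estimated in two ways. One
estimate gives the desired right-hand side and the other is absorbed. Theorem
\ref{thm:1} requires in addition that whole diagonals of classes be summed at
once. Theorem \ref{thm:2} requires a localization of $G^\Omega$ with
exponentially small errors.

Section \ref{sec:prelim} collects notation and the known results that we use.
The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sparse domination results}

We write $\av{g}_Q=|Q|^{-1}\int_Qg$, $\av{f}_{r,Q}=\av{|f|^r}_Q^{1/r}$ and
$w(E)=\int_Ew$. The center of $Q$ is $c_Q$, and $\lambda Q$ is the concentric
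dilate. We put $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$.

A family $\cS$ of cubes is $\eta$-sparse if there are pairwise disjoint sets
$E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\eta|Q|$. By the three lattice theorem
\cite[Theorem 3.1]{LN}, the sum in \eqref{eq:sparse} is at most $c_{d,\eta}$
times a sum of $3^d$ expressions of the same form, each over a
$c_d\eta$-sparse subfamily of a dyadic lattice. We shall use the following
result.

\begin{thm}[\cite{DFPR}]\label{thm:DFPR}
For every $\Omega$ and every compactly supported $f\in L^2(\R)$ there is an
$\eta$-sparse family $\cS$ such that
$T^\Omega f\le c\sum_{Q\in\cS}\av{f}_{2,Q}\chi_Q$ almost everywhere. The
constants $c$ and $\eta$ are absolute.
\end{thm}

\subsection{Young functions and Orlicz maximal functions}\label{sec:orlicz}

A Young function is a convex function $A:[0,\infty)\to[0,\infty)$ that vanishes
exactly at $0$. We set
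\[
\|w\|_{A,Q}=\inf\{\lambda>0:\av{A(w/\lambda)}_Q\le1\},\qquad
M_Aw(x)=\sup_{Q\ni x}\|w\|_{A,Q}.
\]
The choice $A(t)=t$ gives the Hardy--Littlewood operator $M$. Replacing $A(t)$
by $A(ct)$ multiplies $M_A$ by $c$, so from now on $A(1)=1$. The functions
\[
a(t)=\frac{A(t)}{t},\qquad b(t)=\frac{t}{A^{-1}(t)}
\]
are nondecreasing, and $b\circ A=a$. Convexity gives
\begin{equation}\label{eq:orl}
\av{w}_Q\le\|w\|_{A,Q}\le\frac{|Q'|}{|Q|}\|w\|_{A,Q'}\qquad(Q\subset Q').
\end{equation}
Since $\|\chi_E\|_{A,Q}=1/A^{-1}(|Q|/|Q\cap E|)$, for every $\delta>0$ we have
\begin{equation}\label{eq:ind}
M\chi_E(x)\le\delta\quad\Longrightarrow\quad
M_A\chi_E(x)\le\delta\,b(1/\delta).
\end{equation}
We also need the Fefferman--Stein inequality \cite{FS},
\begin{equation}\label{eq:FS}
w(\{Mg>1\})\le c_d\int|g|\,Mw,
\end{equation}
and Kolmogorov's inequality,
\begin{equation}\label{eq:Kol}
\|g\|_{L^q(E)}\le c_{p,q}|E|^{\frac1q-\frac1p}\|g\|_{L^{p,\infty}(E)}
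\qquad(0<q<p).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Scheme of the proofs}\label{sec:scheme}

The two upper bounds start with the reduction of \cite{CR}. Let $T$ be the
operator under study and $r$ its endpoint exponent. After rescaling, it is
enough to estimate $w(\{|Tf|>1\})$. By monotone convergence we may suppose that
$w$ is bounded and has compact support. Put
\[
F=|f|^r,\qquad E=\{|Tf|>1\}\setminus\{MF>1\},\qquad u=w\chi_E .
\]
The set $\{MF>1\}$ is handled by \eqref{eq:FS} and \eqref{eq:orl}. Since
$w(E)=\|u\|_1<\infty$ and $u\le w$, it remains to prove an estimate of the form
\begin{equation}\label{eq:goal}
\|u\|_1\le C\int F\,M_Au+\tfrac12\|u\|_1 .
\end{equation}
The definition of $E$ enters in two ways. First, $\|u\|_1$ is bounded both by
$\int|Tf|u$ and by $\int|Tf|^2u$. Second, for every cube $Q$,
\begin{equation}\label{eq:small}
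u(Q)>0\quad\Longrightarrow\quad\av{F}_Q\le1 .
\end{equation}

We then sort cubes by the average of $F$ and by a normalized average of $u$. In
\cite{CR} the second parameter is the weighted density of $E$, and the classes
are packed by means of an $A_\infty$ condition. Our weight is arbitrary, so we
compare $\av{u}_Q$ with an Orlicz average instead, and Lemma \ref{lem:half}
takes the place of the $A_\infty$ condition. Sorting by ratios of this kind is
familiar from the study of bump conditions \cite{La,TV}.

\subsection{Lemmata}

The first lemma is a standard unweighted counterpart of \cite[Lemma 3.2]{CR}.

\begin{lem}\label{lem:const}
Let $\cS$ be a finite $\eta$-sparse subfamily of a dyadic lattice and let
$g\ge0$. If $0<\tau\le\av{g}_Q\le K\tau$ for all $Q\in\cS$, then
\[
\sum_{Q\in\cS}\int_Qg\le\frac K\eta\int_{\bigcup_{Q\in\cS}Q}g .
\]
\end{lem}

\begin{proof}
The left side is at most $K\tau\eta^{-1}\sum_P|P|$, where $P$ runs over the
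maximal cubes of $\cS$. These are disjoint and satisfy $\tau|P|\le\int_Pg$.
\end{proof}

When $a$ is unbounded and $s\ge1$, we denote by $L(s)$ the least positive
integer $L$ such that $\min\{2^L,a(2^L)\}\ge4s$.

\begin{lem}\label{lem:half}
If $0<\|u\|_{A,Q}\le\lambda\le s\av{u}_Q$ and $L=L(s)$, then
\[
u(Q)\le2\,u\big(Q\cap\{2^{-L}\lambda<u\le2^L\lambda\}\big).
\]
Moreover, if $1<r<\infty$ and $\cJ_r(A)<\infty$, then $a$ is unbounded and
\begin{equation}\label{eq:sumL}
\sum_{k\ge0}2^{-k(r'-1)}L(2^{k+1})\le c_r(1+\cJ_r(A)).
\end{equation}
\end{lem}

\begin{proof}
Where $u\le2^{-L}\lambda$ we have $u\le\lambda/(4s)$. Where $u>2^L\lambda$ we
have $u\le\lambda A(u/\lambda)/(4s)$. Each of these parts of $Q$ thus has
$u$-measure at most $\lambda|Q|/(4s)\le u(Q)/4$, which proves the first claim.

If $a$ is bounded, then clearly $\cJ_r(A)=\infty$. Next,
\[
L(2^{k+1})\le k+3+\#\{m\ge0:a(2^m)<2^{k+3}\}.
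\]
Summing first in $k$, we bound the left side of \eqref{eq:sumL} by
$c_r+c_r\sum_{m\ge0}a(2^m)^{1-r'}$. The last sum is at most
$1+\cJ_r(A)/\log2$.
\end{proof}

The next lemma localizes the smooth square function. We call $\Omega$
\emph{separated} if the intervals $6\omega$, $\omega\in\Omega$, are pairwise
disjoint. For a standard dyadic interval $I$ let
\[
\Omega(I)=\{\omega\in\Omega:\tfrac12<|I||\omega|\le1\},\qquad
\mathcal E_I=|I|\sum_{\omega\in\Omega(I)}\,\sup_{x\in I}\,
\sup_{\phi\in\Phi_\omega}|\check\phi*f(x)|^2 .
\]

\begin{lem}\label{lem:loc}
Let $\Omega$ be separated and $f\in L^2(\R)$. Let $\cP$ be a family of disjoint
dyadic intervals, and let an integer $R_P\ge1$ be given for each $P\in\cP$. If
$V_m=\bigcup_{P\in\cP}2^{m+3}R_PP$, then
\[
\sum_{P\in\cP}\sum_{I\subset P}\mathcal E_I\lesssim
\sum_{m\ge0}4^{-m}\int_{V_m}|f|^2
+\sum_{P\in\cP}4^{-R_P}|P|\sum_{m\ge0}8^{-m}\av{|f|^2}_{2^mP},
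\]
with an absolute constant.
\end{lem}

\begin{proof}
We use cutoffs of Ehrenpreis type. Fix a Schwartz function $\psi$ with
$\widehat\psi=1$ on $[-1,1]$ and $\widehat\psi=0$ outside $[-\frac54,\frac54]$.
For an integer $R\ge1$ let
\[
\psi_R(x)=\psi(x)\Big(\frac{\sin(x/R)}{x/R}\Big)^R .
\]
The second factor is the Fourier transform of a probability measure on
$[-\frac1{2\pi},\frac1{2\pi}]$. Hence $\widehat{\psi_R}=1$ on
$[-\frac12,\frac12]$ and $\widehat{\psi_R}=0$ outside $[-\frac32,\frac32]$.
Also $|\psi_R|\le|\psi|$, and $|\psi_R(x)|\le2^{-R}|\psi(x)|$ for $|x|\ge2R$.

For $I\subset P\in\cP$, $\ell=|I|$ and $\omega\in\Omega(I)$, put
$\psi_{I,\omega}(x)=\ell^{-1}\psi_{R_P}(x/\ell)e(c_\omega x)$. Its Fourier
transform equals $1$ on $\omega$ and is supported in $6\omega$. So for
$\phi\in\Phi_\omega$ we have $\check\phi*f=\check\phi*\psi_{I,\omega}*f$.
Integration by parts gives
$|\check\phi(x)|\lesssim\ell^{-1}(1+|x|/\ell)^{-3}$, and the Cauchy--Schwarz
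inequality yields
\begin{equation}\label{eq:EI}
\mathcal E_I\lesssim\sum_{m\ge0}8^{-m}\sum_{\omega\in\Omega(I)}
\int_{2^mI}|\psi_{I,\omega}*f|^2 .
\end{equation}
In the $m$th term we write $f=f_m+g_m$, where $f_m=f\chi_{V_m}$.

We have
$|\psi_{I,\omega}*f_m|\le\ell^{-1}|\psi(\cdot/\ell)|*|S_{6\omega}f_m|$. The
right side does not depend on $I$, because $\omega$ determines $\ell$. The
intervals $2^mI$ with $|I|=\ell$ have overlap $O(2^m)$. Therefore the functions
$f_m$ contribute to $\sum_P\sum_{I\subset P}\mathcal E_I$ at most a constant
times
\[
\sum_m4^{-m}\sum_\omega\|S_{6\omega}f_m\|_2^2\le\sum_m4^{-m}\int_{V_m}|f|^2 .
\]

We turn to $g_m$. The intervals $(c_\omega-1/\ell,c_\omega+1/\ell)$,
$\omega\in\Omega(I)$, are disjoint. The Sobolev inequality on each of them,
followed by Plancherel's theorem, gives
\[
\sum_{\omega\in\Omega(I)}|\widehat h(c_\omega)|^2\lesssim
\ell\int|h(z)|^2(1+|z-y|/\ell)^2\,dz
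\]
for $y=0$, and then for all $y$ by translation. We apply this with
$y\in2^mI\subset2^mP$ and $h(z)=\ell^{-1}\psi_{R_P}((y-z)/\ell)g_m(z)$. If
$g_m(z)\neq0$, then $z\notin2^{m+3}R_PP$, so
$|z-y|\ge\frac12|z-c_P|\ge2R_P\ell$. It follows that
\begin{align*}
\sum_{\omega\in\Omega(I)}\int_{2^mI}|\psi_{I,\omega}*g_m|^2
&\lesssim2^m4^{-R_P}\int_{\R\setminus8P}|f(z)|^2\frac{|I|^4}{|z-c_P|^4}\,dz\\
&\lesssim2^m4^{-R_P}\frac{|I|^4}{|P|^4}\,|P|\sum_{i\ge0}8^{-i}\av{|f|^2}_{2^iP}.
\end{align*}
We insert this in \eqref{eq:EI}. The sums over $m$ and over $I\subset P$
converge geometrically, and the lemma follows.
\end{proof}

The last lemma serves for two of the necessity statements.

\begin{lem}\label{lem:seq}
Let $w_0=\chi_{[-1,0]}$, $I_j=[2^j,2^{j+1})$ and $1<q<\infty$. Suppose that
\[
\Big(\sum_{j\ge0}\beta_j\Big)^q\le K\sum_{j\ge0}\beta_j^q\int_{I_j}M_Aw_0
\]
for all finitely supported sequences $\beta_j\ge0$. Then
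$1+\cJ_q(A)\le2K^{q'-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:ind}, $\int_{I_j}M_Aw_0\le b(2^j)$. Testing with truncations of
$\beta_j=b(2^j)^{1-q'}$ gives $\sum_{j\ge0}b(2^j)^{1-q'}\le K^{q'-1}$. This sum
is at least $1$. Since $A'(y)\ge A(y)/y$, it is also at least
\[
\int_1^\infty b(t)^{1-q'}\frac{dt}t
=\int_1^\infty a(y)^{1-q'}\frac{A'(y)}{A(y)}\,dy\ge\cJ_q(A).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\subsubsection{Sparsely dominated operators}

We may suppose that $c_T=1$ and $\kappa:=1+\cJ_r(A)<\infty$. Implicit constants
here depend only on $d,r,\eta$. Let $F$ and $u$ be as in Section
\ref{sec:scheme}, and apply \eqref{eq:sparse} with $g=u$. By the three lattice
theorem and monotone convergence, \eqref{eq:goal} with $C\simeq\kappa^{r-1}$
follows once we show that, for every $\varepsilon>0$,
\begin{equation}\label{eq:form}
\sum_{Q\in\cS}\av{f}_{r,Q}\,u(Q)\le
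c_{d,r,\eta,\varepsilon}\,\kappa^{r-1}\int F\,M_Au+\varepsilon\|u\|_1
\end{equation}
whenever $\cS$ is a finite $c_d\eta$-sparse subfamily of a dyadic lattice. We
discard the cubes that contribute nothing. By \eqref{eq:small}, the others
satisfy $0<\av{f}_{r,Q}\le1$.

\emph{The splitting.} The \emph{level} of $Q\in\cS$ is the integer $l=l(Q)$
such that
\[
2^{l-1}<\max\{\|u\|_{A,Q'}:Q\subset Q'\in\cS\}\le2^l .
\]
Note that $Q\subset\{M_Au>2^{l(Q)-1}\}$, and that $Q\subset Q'$ implies
$l(Q)\ge l(Q')$. For $j,k\ge0$ let $\cS_{j,k}$ consist of the cubes with
\[
2^{-j-1}<\av{f}_{r,Q}\le2^{-j},\qquad
2^{-k-1}<2^{-l(Q)}\av{u}_Q\le2^{-k},
\]
and write $j(Q)=j$ for these cubes. The classes $\cS_{j,k}$ partition $\cS$. We
group them along the diagonals
\[
\Delta_h=\{(j,k):2^{-h-1}<\kappa^{1-r}2^{(r-1)j-k}\le2^{-h}\},\qquad h\in\Z .
\]
Let $\Sigma_h$ be the part of the sum in \eqref{eq:form} that comes from
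$\Delta_h$. If $Q\in\cS_{j,k}$ and $(j,k)\in\Delta_h$, then
\begin{equation}\label{eq:term}
\av{f}_{r,Q}\,u(Q)\simeq2^{-j}u(Q)\simeq2^{-h}\kappa^{r-1}2^{l(Q)}\int_QF .
\end{equation}
In $\Delta_h$ each $j$ occurs at most once, each $k$ occurs at most $r'$ times,
and $2^{-j}\simeq\kappa^{-1}2^{(h-k)(r'-1)}$. Hence, with $L_k=L(2^{k+1})$,
estimate \eqref{eq:sumL} gives
\begin{equation}\label{eq:diag}
\sum_{(j,k)\in\Delta_h}2^{-j}L_k\lesssim2^{h(r'-1)} .
\end{equation}
We shall prove that, for all $h\in\Z$ and all integers $N\ge1$,
\begin{align}
\Sigma_h&\lesssim2^{h(r'-1)}\|u\|_1,\label{eq:first}\\
\Sigma_h&\lesssim N2^{-h}\kappa^{r-1}\int F\,M_Au
+2^{-N}\big(1+2^{h(r'-1)}\big)\|u\|_1.\label{eq:second}
\end{align}

\emph{Proof of \eqref{eq:first}.} Fix $(j,k)$ and write $L=L_k$. Divide the
levels into blocks $[iL,(i+1)L)$, $i\in\Z$. Let $\mathcal R_i$ consist of the
maximal cubes among those of $\cS_{j,k}$ whose level lies in the $i$th block.
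Lemma \ref{lem:half}, with $\lambda=2^{l(R)}$ and $s=2^{k+1}$, shows that
\[
u(R)\le2u\big(R\cap\{2^{(i-1)L}<u\le2^{(i+2)L}\}\big),\qquad R\in\mathcal R_i .
\]
The cubes of each $\mathcal R_i$ are disjoint, so
\begin{equation}\label{eq:roots}
\sum_i\sum_{R\in\mathcal R_i}u(R)\le6\|u\|_1 .
\end{equation}
For $R\in\mathcal R_i$ and $l$ in the $i$th block, let
\[
\cS(R,l)=\{Q\in\cS_{j,k}:Q\subset R,\ l(Q)=l\}.
\]
These families partition $\cS_{j,k}$. Within each of them the averages of $u$
agree up to a factor $2$, and Lemma \ref{lem:const} gives
\begin{equation}\label{eq:onelevel}
\sum_{Q\in\cS(R,l)}u(Q)\lesssim u(R).
\end{equation}
Thus $\sum_{Q\in\cS_{j,k}}u(Q)\lesssim L_k\|u\|_1$, and \eqref{eq:first}
follows from \eqref{eq:diag}.

\emph{Proof of \eqref{eq:second}.} Fix $h$. Let $\mathcal F_l$ be the family of
cubes of level $l$ in $\bigcup_{(j,k)\in\Delta_h}\cS_{j,k}$. For
$Q\in\mathcal F_l$ let $Q^*$ be the maximal cube of $\mathcal F_l$ containing
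$Q$. We call $Q$ \emph{bad} if
\[
N\le j(Q)<j(Q^*)-N,
\]
and \emph{good} otherwise.

Let $P$ be maximal in $\mathcal F_l$, and consider the good cubes with $Q^*=P$.
Those with $j(Q)\ge j(P)$ satisfy $\av{F}_Q\le2^r\av{F}_P$, so by sparseness
their integrals $\int_QF$ add up to $O(\int_PF)$. For the others, $j(Q)$ takes
at most $2N$ values, and Lemma \ref{lem:const} applies to each value. Hence the
sum of $\int_QF$ over all these cubes is $O(N\int_PF)$. By \eqref{eq:term}, the
good cubes contribute to $\Sigma_h$ at most a constant times
\[
N2^{-h}\kappa^{r-1}\sum_{l\in\Z}2^l\int_{\{M_Au>2^{l-1}\}}F
\le4N2^{-h}\kappa^{r-1}\int F\,M_Au .
\]

For the bad cubes we improve \eqref{eq:onelevel} on all levels of a block
except one. Fix $(j,k)\in\Delta_h$ with $j\ge N$, and let $Q\in\cS(R,l)$ be bad,
where $l\ne l(R)$. The cubes $R$ and $Q^*$ are nested. If $R\subset Q^*$, then
$l=l(Q)\ge l(R)\ge l(Q^*)=l$, which we have excluded. So $P=Q^*$ is contained
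in $R$, and $j(P)>j+N$. For any such $P$, Lemma \ref{lem:const} and two uses of
\eqref{eq:term} give
\[
2^{-j}\sum_{\substack{Q\in\cS(R,l)\\Q\subset P}}u(Q)
\lesssim2^{-h}\kappa^{r-1}2^l\int_PF
\simeq2^{-j(P)}u(P)\le2^{-j-N}u(P).
\]
For fixed $l$ the cubes $P$ are disjoint subsets of $R$. Consequently
\[
\sum_{Q\in\cS(R,l),\ Q\text{ bad}}u(Q)\lesssim2^{-N}u(R)\qquad(l\ne l(R)).
\]
Using \eqref{eq:onelevel} for $l=l(R)$, and then \eqref{eq:roots}, we obtain
\[
\sum_{Q\in\cS_{j,k},\ Q\text{ bad}}u(Q)\lesssim(1+2^{-N}L_k)\|u\|_1 .
\]
We multiply by $2^{-j}$ and sum over $(j,k)\in\Delta_h$ with $j\ge N$. In view
of \eqref{eq:diag}, the result is bounded by the last term of
\eqref{eq:second}.

\emph{Summation.} Let $N_0$ be a positive integer. We use \eqref{eq:first} for
$h<-N_0$, and \eqref{eq:second} with $N=N_0+\lceil r'|h|\rceil$ for
$h\ge-N_0$. This gives
\[
\sum_{h\in\Z}\Sigma_h\lesssim N_02^{N_0}\kappa^{r-1}\int F\,M_Au
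+\big(2^{-N_0(r'-1)}+2^{-N_0}\big)\|u\|_1 .
\]
A large $N_0$, depending only on $d,r,\eta,\varepsilon$, yields
\eqref{eq:form}. Since $(r-1)/r=1/r'$, part (1) is proved.

\subsubsection{The rough square function}

The upper bound in part (2) follows from part (1) and Theorem \ref{thm:DFPR}.
The necessity of $\cJ_2(A)<\infty$ is already in \cite{F}; we give an argument
that keeps track of the constant. Suppose that \eqref{eq:T} holds, and take
$w=w_0$, $f=\sum_j\beta_j\chi_{I_j}$ and $\Omega=\{(0,\lambda)\}$, in the
notation of Lemma \ref{lem:seq}. As $\lambda\to\infty$, $S_{(0,\lambda)}f$
tends in $L^2$ to $\frac12(f+iHf)$, where $H$ is the Hilbert transform. On
$[-1,0]$ we have $f=0$ and $|Hf|\ge\frac1{3\pi}\sum_j\beta_j$. By
\eqref{eq:Kol}, the hypothesis of Lemma \ref{lem:seq} holds with $q=2$ and
$K\simeq C^2$. Hence $1+\cJ_2(A)\lesssim C^2$. \qed

\subsection{Proof of Theorem \ref{thm:2}}

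\subsubsection{Sufficiency at the endpoint}

Assume \eqref{eq:lll}. Then there is an integer $K\ge1$ such that
\begin{equation}\label{eq:K}
\log_2L(s)\le2^{Ks},\qquad s=1,2,\dots
\end{equation}
Implicit constants in this part may depend on $K$ and $D$.

We first reduce to separated families. Take a smooth Whitney partition of unity
$\{\rho_i\}$ on $(0,1)$. We can arrange that $\rho_i$ is supported in an
interval $\theta_i$ with $6\theta_i\subset(0,1)$ and
$|\theta_i|\simeq\operatorname{dist}(\theta_i,\{0,1\})$, that
$|\rho_i^{(m)}|\lesssim|\theta_i|^{-m}$ for $m\le D$, and that
$\sum_i|\theta_i|<\infty$. If $\phi\in\Phi_{[0,1]}$, Taylor's formula at the
nearest endpoint gives $|\phi^{(m)}|\lesssim|\theta_i|^{D-m}$ on $\theta_i$.
Hence $\phi\rho_i\in c|\theta_i|^D\Phi_{\theta_i}$. Let $\Omega_i$ consist of
the affine copies of $\theta_i$, one in each $\omega\in\Omega$. Each $\Omega_i$
is separated, and $G^\Omega f\lesssim\sum_i|\theta_i|^DG^{\Omega_i}f$. As
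$L^{2,\infty}(w)$ is normable, we may assume that $\Omega$ is separated.

Let $F=|f|^2$ and $u$ be as in Section \ref{sec:scheme}, with $T=G^\Omega$. We
decompose according to the size of the averages of the weight, as in
\cite{CWW}. For $k\in\Z$ let $\cP_k$ be the family of maximal dyadic intervals
with $\av{u}_P>2^k$. They satisfy $\av{u}_P\le2^{k+1}$, so each interval lies
in at most one $\cP_k$. We have
\[
\|u\|_1\le\int(G^\Omega f)^2u\le\sum_I\mathcal E_I\av{u}_I
\le\sum_k2^k\sum_{P\in\cP_k}\sum_{I\subset P}\mathcal E_I .
\]
For $P\in\cP_k$ put $s_P=\lceil2^{-k}\|u\|_{A,P}\rceil$. We apply Lemma
\ref{lem:loc} to $\cP_k$ with $R_P=Ks_P$. Since $s_P\le2^{1-k}\|u\|_{A,P}$,
inequality \eqref{eq:orl} shows that $M_Au\ge2^{k-m-4}/K$ on the corresponding
set $V_m$. The first terms supplied by the lemma therefore add up to at most
\[
\sum_m4^{-m}\sum_k2^k\int_{\{M_Au\ge2^{k-m-4}/K\}}F\lesssim\int F\,M_Au .
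\]

To the second terms we apply the double splitting. By \eqref{eq:small},
$\av{F}_{2^mP}\le1$. For $m,j\ge0$ and $s\ge1$ let
\[
\cP^m_{j,s}=\Big\{P\in\bigcup_k\cP_k:\ s_P=s,\
2^{-j-1}<\av{F}_{2^mP}\le2^{-j}\Big\},\qquad
\sigma^m_{j,s}=2^{-j}\sum_{P\in\cP^m_{j,s}}u(P).
\]
As $2^k|P|<u(P)$ for $P\in\cP_k$, we have shown that
\begin{equation}\label{eq:Gsplit}
\|u\|_1\lesssim\int F\,M_Au
+\sum_{m\ge0}\sum_{s\ge1}8^{-m}4^{-Ks}\sum_{j\ge0}\sigma^m_{j,s}.
\end{equation}
Each class satisfies two estimates:
\begin{equation}\label{eq:Gtwo}
\sigma^m_{j,s}\lesssim
\min\Big\{2^m\int F\,Mu,\ \ 2^{-j}L(s)\|u\|_1\Big\}.
\end{equation}

For the first, let $W_k=\{Mu>2^{k-m}\}$. If $P\in\cP_k\cap\cP^m_{j,s}$, then
$2^mP\subset W_k$, and so $P\subset\{M(F\chi_{W_k})>2^{-j-1}\}$. These
intervals are disjoint, and the weak type $(1,1)$ of $M$ gives
\[
2^{-j}\sum_{P\in\cP_k\cap\cP^m_{j,s}}u(P)\lesssim2^k\int_{W_k}F .
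\]
The sum of the right side over $k$ is $O(2^m\int F\,Mu)$. For the second
estimate, Lemma \ref{lem:half} with $\lambda=s2^k$ yields
\[
\sum_k\sum_{\substack{P\in\cP_k\\s_P=s}}u(P)
\le2\sum_ku\big(\{s2^{k-L(s)}<u\le s2^{k+L(s)}\}\big)\le4L(s)\|u\|_1 .
\]

Let $N$ be a positive integer. We use the first bound in \eqref{eq:Gtwo} for
$j<2^{Ks}+N$, and the second, together with \eqref{eq:K}, for the other $j$.
Then
\[
\sum_{j\ge0}\sigma^m_{j,s}\lesssim(2^{Ks}+N)2^m\int F\,Mu+2^{-N}\|u\|_1 .
\]
Now \eqref{eq:Gsplit} gives $\|u\|_1\lesssim N\int F\,M_Au+2^{-N}\|u\|_1$. For
$N$ large this is \eqref{eq:goal}, and \eqref{eq:G} follows.

\subsubsection{Necessity at the endpoint}

Assume \eqref{eq:G} with constant $C$. We build a lacunary product whose square
function carries a fixed proportion of its energy on a thin set away from its
support. Concentration on thin sets and lacunary products are used in \cite{SS}
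against the strong type inequality. For the weak type we need explicit bounds,
and we repeat the construction inside the thin set many times, in the spirit of
\cite{RT,CLO}. Implicit constants now depend only on $D$.

\emph{Step 1: one factor.} Fix an integer $R\ge2$, put $n=100R$, and let
\[
p(z)=\sum_{k=R}^{2R}\binom{2R}{k}z^k(1-z)^{2R-k}=\sum_{k=R}^{2R}c_kz^k,
\qquad J=\sum_kc_k^2 .
\]
The $c_k$ are integers, $p(1)=1$, and $|p|\le9^R$ on the unit circle. Thus $J$
is an integer with $1\le J\le81^R$. By the binomial theorem,
\begin{equation}\label{eq:p}
|1-p(z)|\le4^R|1-z|^{R+1}\le\tfrac14\qquad
\text{if }|z|=1\text{ and }|1-z|\le\tfrac14 .
\end{equation}
Let $\Gamma$ be the $1$-periodic function given on $[0,1)$ by
$\Gamma=\sqrt{n/J}\sum_kc_k\chi_{[k/n,(k+1)/n)}$. Then $\int_0^1\Gamma^2=1$,
$\Gamma^2\le n$, and
\[
\widehat\Gamma(m)=\sqrt{n/J}\;p\big(e(-m/n)\big)\int_0^{1/n}e(-my)\,dy .
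\]
For $|m|\le R$ we may apply \eqref{eq:p}, so
$\sum_{|m|\le R}|\widehat\Gamma(m)|^2\le6R/(nJ)<1/(2J)$. Choose a finite set
$Z\subset\{m\in\Z:|m|>R\}$ with
\begin{equation}\label{eq:Z}
\sum_{m\in Z}|\widehat\Gamma(m)|^2\ge1-\frac1{2J}.
\end{equation}
Fix a nonnegative $\varphi\in\Phi_{(-1,1)}$ with $\varphi\gtrsim1$ on
$[-\frac12,\frac12]$, and set
\[
\Gamma_0(y)=\sum_m\varphi(m/R)\widehat\Gamma(m)e(my).
\]
If $|m|\le R$ and $|y'|\le1/n$, then the real part of $p(e(-m/n))e(my')$ is at
least $\cos(\pi/50)-\frac14>\frac12$. Hence
\begin{equation}\label{eq:G0}
|\Gamma_0|^2\gtrsim n/J\quad\text{on }[0,1/n),
\end{equation}
although $\Gamma$ vanishes on the much longer interval $(-R/n,R/n)$.

\emph{Step 2: the functions and the weight.} Let $N$ be a large multiple of
$n$, and define digits $\epsilon_t(x)=\lfloor n\{N^tx\}\rfloor$ for $t\ge1$,
where braces denote the fractional part. On $[0,1)$ they are independent and
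uniformly distributed in $\{0,\dots,n-1\}$. More precisely, on each interval
$[iN^{-t},(i+1)N^{-t})$ the digits before $\epsilon_t$ are constant, and the
remaining ones are independent and uniform.

Put $\Lambda=8n^J$, and consider the blocks of indices
$B_\nu=\{(\nu-1)J+1,\dots,\nu J\}$, $1\le\nu\le\Lambda$. We say that $B_\nu$
\emph{succeeds} at $x$ if, for some $t\in B_\nu$, we have $\epsilon_t(x)=0$ and
$R\le\epsilon_\tau(x)\le2R$ for all $\tau\in B_\nu$ with $\tau<t$. These events
are independent, and each has probability
\[
q=\frac1n\sum_{i=0}^{J-1}\Big(\frac{R+1}n\Big)^i\in\Big[\frac1n,\frac2n\Big].
\]
Let $E_\nu$ be the set of $x\in[0,1)$ at which $B_1,\dots,B_\nu$ all succeed.
Thus $E_0=[0,1)$ and $|E_\nu|=q^\nu$. Define
\[
w=\chi_{E_\Lambda},\qquad
f_\nu(x)=\chi_{E_{\nu-1}}(x)\prod_{t\in B_\nu}\Gamma(N^tx).
\]
If $f_\nu(x)\ne0$, all digits of $x$ in $B_\nu$ lie in $[R,2R]$, so
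$x\notin E_\nu$. Hence the $f_\nu$ live on disjoint sets. Also
$\|f_\nu\|_2^2=q^{\nu-1}$.

Suppose that $f_\nu(x)\ne0$ and that an interval $I\ni x$ meets $E_\Lambda$.
Let $t$ be the first index in $B_\nu$ such that $\epsilon_t$ vanishes somewhere
in $I$. Since $R\le\epsilon_t(x)\le2R$, we have
$|I|\ge\frac{R-1}nN^{-t}\ge N^{-t}/200$. So the intervals
$[iN^{-t},(i+1)N^{-t})$ that meet $I$ have total length at most $401|I|$. On
each of them, the digits of $B_\nu$ before $\epsilon_t$ are nonzero constants.
Therefore $B_\nu$ succeeds there with conditional probability at most $q$, and
$E_\Lambda$ has density at most $q^{\Lambda-\nu+1}$. It follows that
$Mw(x)\le401q^{\Lambda-\nu+1}$. By \eqref{eq:ind} and the monotonicity of $b$,
\begin{equation}\label{eq:cost}
\int|f_\nu|^2M_Aw\le401\,q^\Lambda b(n^\Lambda).
\end{equation}

\emph{Step 3: the frequency intervals.} Fix $\nu$. For $t\in B_\nu$ and
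$\mathbf m=(m_\tau)_{t<\tau\le\nu J}\in Z^{\nu J-t}$, let
$\omega=\omega(t,\mathbf m)$ be the open interval with center
$c_\omega=\sum_{\tau>t}m_\tau N^\tau$ and radius $RN^t$. Put
$\phi_\omega(\xi)=\varphi((\xi-c_\omega)/(RN^t))$, so that
$\phi_\omega\in\Phi_\omega$. These intervals form a finite family $\Omega_\nu$,
whose index set does not depend on $N$.

For large $N$ they are pairwise disjoint. Indeed, take distinct labels
$(t,\mathbf m)$ and $(t',\mathbf m')$ with $t'\le t$. If $m_\tau\ne m'_\tau$
for some $\tau>t$, the centers are at distance at least $(1-o(1))N^{t+1}$.
Otherwise $t'<t$, the centers are at distance at least $(R+1-o(1))N^t$, and the
radii add up to $(R+o(1))N^t$.

We claim that, as $N\to\infty$, the function $\check\phi_\omega*f_\nu$ differs
by $o(1)$ in $L^2(\R)$ from
\begin{equation}\label{eq:model}
g_{\nu,\omega}(x)=\chi_{E_{\nu-1}}(x)\,e(c_\omega x)\,\Gamma_0(N^tx)
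\prod_{\substack{\tau\in B_\nu\\\tau<t}}\Gamma(N^\tau x)
\prod_{\substack{\tau\in B_\nu\\\tau>t}}\widehat\Gamma(m_\tau).
\end{equation}
This is the usual transference by separated frequencies, as in \cite{B}. For a
function $U$ on $\mathbb T^{\nu J}$ write
$U_N(x)=\chi_{[0,1)}(x)U(Nx,\dots,N^{\nu J}x)$. Let $\mathcal T$ be the
multiplier on $\mathbb T^{\nu J}$ whose symbol at $\mathbf k$ is
$\varphi(k_t/R)$ if $k_\tau=m_\tau$ for all $\tau>t$, and $0$ otherwise. For
fixed $\mathbf k$ and $\zeta\in\R$, the numbers
$\phi_\omega(\zeta+\sum_\tau k_\tau N^\tau)$ tend to this symbol. By
Plancherel's theorem and dominated convergence,
\begin{equation}\label{eq:transf}
\|\check\phi_\omega*U_N-(\mathcal TU)_N\|_2\to0
\end{equation}
for characters $U$, and so for trigonometric polynomials. By Weyl's criterion,
$\|U_N\|_2\to\|U\|_{L^2(\mathbb T^{\nu J})}$ for every Riemann integrable $U$.
All the multipliers involved are bounded by $1$. Approximation therefore
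extends \eqref{eq:transf} to every $U$ such that $U$ and $\mathcal TU$ are
Riemann integrable. Finally, $f_\nu=U_N$ and $g_{\nu,\omega}=(\mathcal TU)_N$
for a step function $U$ of this kind that does not depend on $N$. This proves
the claim.

We sum the squares of \eqref{eq:model}, first in $\mathbf m$ and then in $t$.
By \eqref{eq:Z}, \eqref{eq:G0} and the inequality
$(1-\frac1{2J})^J\ge\frac12$,
\begin{equation}\label{eq:X}
\sum_{\omega\in\Omega_\nu}|g_{\nu,\omega}|^2\gtrsim\chi_{E_{\nu-1}}X_\nu,\qquad
X_\nu(x)=\frac nJ\sum_{t\in B_\nu}\chi_{\{\epsilon_t=0\}}(x)
\prod_{\substack{\tau\in B_\nu\\\tau<t}}\Gamma(N^\tau x)^2 .
\end{equation}

\emph{Step 4: conclusion.} The function $X_\nu$ depends only on the digits in
$B_\nu$, has mean $1$ on $[0,1)$, and vanishes unless $B_\nu$ succeeds. At each
point at most one of its terms is nonzero, so $X_\nu\le n^J$. With respect to
normalized Lebesgue measure on $E_\Lambda$, the $X_\nu$ are therefore
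independent, with mean $1/q$ and variance at most $n^J/q$. By Chebyshev's
inequality, the event $\sum_\nu X_\nu<\Lambda/(2q)$ has probability at most
$4qn^J/\Lambda\le\frac12$. Together with \eqref{eq:X} and the claim, this shows
that for $N$ large
\begin{equation}\label{eq:lower}
\int_{E_\Lambda}\Big(\sum_\nu\sum_{\omega\in\Omega_\nu}
|\check\phi_\omega*f_\nu|^2\Big)^{1/2}\gtrsim q^\Lambda(\Lambda/q)^{1/2}.
\end{equation}

Fix such an $N$. We apply \eqref{eq:G} to
\[
f(x)=\sum_\nu e(\nu\lambda x)f_\nu(x),\qquad
\Omega=\{\omega+\nu\lambda:\omega\in\Omega_\nu,\ 1\le\nu\le\Lambda\}.
\]
The family $\Omega$ is disjoint for large $\lambda$, and
$|f|^2=\sum_\nu|f_\nu|^2$. For $\omega\in\Omega_\nu$, the Riemann--Lebesgue
lemma shows that $|(\phi_\omega(\cdot-\nu\lambda))^\vee*f|$ tends uniformly to
$|\check\phi_\omega*f_\nu|$ as $\lambda\to\infty$. By \eqref{eq:Kol} and
\eqref{eq:cost}, the left side of \eqref{eq:lower} is thus at most a constant
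times $Cq^{\Lambda/2}(\Lambda q^\Lambda b(n^\Lambda))^{1/2}$. Comparing the two
bounds, we get
\[
R\le1/q\lesssim C^2\,b(n^\Lambda).
\]
Since $n=100R$, $\Lambda=8n^J$ and $J\le81^R$, we have
$\log\log\log(n^\Lambda)\le c_0R$ with $c_0$ absolute. Given a large $t$, take
$R=\lfloor c_0^{-1}\log\log\log t\rfloor$. Then $n^\Lambda\le t\le A(t)$, and
\[
\frac{A(t)}t=b(A(t))\ge b(n^\Lambda)\gtrsim C^{-2}\log\log\log t .
\]
This is \eqref{eq:lll}, and part (1) is proved.

\subsubsection{Necessity for $p>2$}

We use the notation of Lemma \ref{lem:seq}. Let $\Omega$ consist of the
intervals $\omega_j=(2^{-j-6},2^{-j-5})$, $j\ge0$, and let
$\phi_j\in\Phi_{\omega_j}$ be the dilates of one nonnegative bump. If
$x\in[-1,0]$, $y\in I_j$ and $\xi\in\omega_j$, then $|\xi(x-y)|\le\frac18$.
Hence $|\check\phi_j*\chi_{I_j}|\gtrsim1$ on $[-1,0]$. Take
$f=\sum_j\pm\beta_j^{1/2}\chi_{I_j}$ with independent random signs. By
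orthogonality of the signs, \eqref{eq:Kol} and the hypothesis,
\[
\sum_j\beta_j\lesssim\mathbb E\int_{-1}^0(G^\Omega f)^2
\lesssim_pC^2\Big(\sum_j\beta_j^{p/2}\int_{I_j}M_Aw_0\Big)^{2/p}.
\]
Lemma \ref{lem:seq} with $q=p/2$ gives $\cJ_{p/2}(A)<\infty$. \qed

\end{document}
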